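\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

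\title{Exponential sums over singular genus one models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we evaluate the finite field Fourier transform of the
discriminant hypersurface in the spaces of genus one models of degrees
$3$, $4$ and $5$, at every nonsingular point of the dual space.
These are the representations by which Bhargava and Shankar count Selmer
groups (see \cite{BS}), and transforms of this kind control the error terms
when one sieves a discriminant (see \cite{TT2}).
Exact formulas were found for several prehomogeneous spaces in \cite{TT},
and for the models of degree $2$ by Ishitsuka, Taniguchi, Thorne and Xiao
\cite{ITTX}. As far as we know, the other three degrees have remained open.
Our method is to replace the hypersurface by the much smaller set of
models of polygons. For this we extend Springer's theorem on the Steinberg
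function of a finite Lie algebra to an arbitrary representation
(theorem \ref{steinberg}).

\section{Preliminaries and statement of the results}

We fix a finite field $k$ of order $q$ and characteristic $p$, and a
non-trivial additive character $\psi$ of $k$. We write $k_m$ for the
extension of degree $m$, $F$ for the Frobenius map and, for odd $p$,
$\chi$ for the quadratic character. ``Rational'' means defined over $k$.
We put $[m]=1+q+\ldots+q^{m-1}$, and $\PP(V)$ is the space of lines in $V$.
The Fourier transform of a function $f$ on $V(k)$ is
$$\hat f(w)=\sum_{x\in V(k)}f(x)\psi(\lan x,w\ran),\qquad w\in V^\vee(k).$$

Assume that $p>3$. For $n=3,4,5$ let $B$ be a vector space of dimension $n$
and put
$$V_3=S^3B,\qquad V_4=A\otimes S^2B,\qquad V_5=A\otimes\Lambda^2B^\vee,$$
where $\dim A=2$ for $n=4$ and $\dim A=5$ for $n=5$.
These are representations of $G_3=\SL(B)$ and of $G_n=\SL(A)\times\SL(B)$
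for $n=4,5$. An element $w\in V_n^\vee$ is, respectively, a cubic form on
$B$, a pencil of quadratic forms on $B$, or a linear map $A\to\Lambda^2B$.
In the first two cases we denote by $C_w\subset\PP(B)$ its zero scheme.
In the third case $C_w\subset\PP(A)$ is defined by the five Pfaffian
equations $w\wedge w=0$. The space $V_n$ has the same description with $A$
and $B$ dualized. Elements of either space are called {\it genus one models}
of degree $n$.

By \cite[Theorem 4.4]{F} the ring of invariants of $G_n$ on the space of
models is generated by two polynomials $c_4$, $c_6$, whose degrees are in the
ratio $4:6$. Furthermore, $\Delta=(c_4^3-c_6^2)/1728$ is non-zero exactly at
the models which define a smooth curve of genus one. Such a curve is
embedded by a complete linear system of degree $n$. Our problem is to compute
$$S_n(w)=\sum_{x\in V_n(k),\ \Delta(x)\ne0}\psi(\lan x,w\ran).$$
For $w\ne0$ the sum over the singular models is $-S_n(w)$.

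For an elliptic curve $E$ over $k$ put $a=q+1-|E(k)|$ and define $h_j$ by
$$\sum_{j\ge 0}h_jt^j=(1-at+qt^2)^{-1}.$$
Thus $h_j$ is the trace of Frobenius on $S^jH^1(E)$. In particular,
$h_2=a^2-q$ and $h_4=a^4-3qa^2+q^2$.

\begin{thm}\label{main}
Let $p>3$. Let $w\in V_n^\vee(k)$ satisfy $\Delta(w)\neq0$, and let $E$ be the
Jacobian of $C_w$. Then
\begin{align*}
S_3(w)&=\begin{cases}\chi(-3)\,q^2h_2&\text{if }c_4(w)\ne0,\\
\chi(-3)\,q^2h_2-q^4&\text{if }c_4(w)=0,\end{cases}\\
S_4(w)&=q^5h_2+q^8\bigl(|E(k)[2]|-2\bigr),\\
S_5(w)&=q^{20}h_4+(q^{20}+q^{18})h_2.
\end{align*}
\end{thm}

\begin{rems}
1. The numbers of singular models are about $q^9$, $q^{19}$ and $q^{49}$.
The sums are $O(q^3)$ (for $c_4(w)\neq0$), $O(q^8)$ and $O(q^{22})$.
So they are smaller than the square root of the number of terms by factors
of $q^{3/2}$, $q^{3/2}$ and $q^{5/2}$.

2. In degree $2$ the answer of \cite{ITTX} involves $H^1$ of an auxiliary
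elliptic curve. In higher degrees only the curve $E$ itself occurs, through
its even symmetric powers and its points of order $2$.

3. Unlike \cite{ITTX}, we do not evaluate the sums at singular $w$.
\end{rems}

Now let $p$ be arbitrary, and let $V$ be a representation of a connected
reductive group $G$ over $k$. Orbits are taken over $\ov k$. A vector is
{\it nilpotent} if the closure of its orbit contains $0$. For $x\in V(k)$ let
$H_x$ be the identity component of the reduced stabilizer of $x$.
If the orbit of $x$ is closed then $H_x$ is reductive (see \cite{R}).
We write $r(H)$ for the $k$-rank of a group $H$, and $|H(k)|_p$ for the
$p$-part of the order of $H(k)$.

\begin{defi}
The {\it Steinberg function} of $V$ is given by
$\St(x)=(-1)^{r(H_x)}|H_x(k)|_p$ if the orbit of $x$ is closed, and
$\St(x)=0$ otherwise.
\end{defi}

\begin{thm}\label{steinberg}
The Fourier transform of $\St$ vanishes at every $w\in V^\vee(k)$ which is
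not nilpotent.
\end{thm}

\begin{rem}
For the adjoint representation this is due to Springer \cite{Sp}.
Our proof adapts the argument with buildings of Curtis, Lehrer and Tits
\cite{CLT} and of \cite{Sp}.
\end{rem}

\begin{cor}
Assume that all non-nilpotent vectors of $V$ have finite stabilizers.
Then the Fourier transform of the characteristic function of the nilpotent
cone equals $(-1)^{r(G)}|G(k)|_p$ at every non-nilpotent $w$.
\end{cor}

\begin{proof}
All non-nilpotent orbits have the same dimension, so they are closed.
Hence $\St$ equals $1$ on them. On the nilpotent cone it is supported at $0$,
where it equals $(-1)^{r(G)}|G(k)|_p$.
\end{proof}

\section{Auxiliary results}

Let $\BB(G)$ be the vector building of $G$ over $k$. It is the union of the
apartments $X_*(S)\otimes\mathbb R$, for $S$ a maximal split torus, in which
$\la$ is identified with its conjugates by the rational points of the
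unipotent radical $R_\la$ of the parabolic subgroup $P_\la$.
Any two points lie in a common apartment. Let $V_\la\subset V$ be the sum of
the weight spaces of $\la$ of non-negative weight; it depends only on the
point of $\BB(G)$. The kernels of the roots and of the weights of $V$ cut
$\BB(G)$ into finitely many relatively open cones $c$, and on each of them
$V_\la$ has a constant value $V_c$. For $x\in V(k)$ put
$\BB_x=\{\la:x\in V_\la\}$. Its Euler characteristic with compact supports is
\begin{equation}\label{euler}
e(\BB_x)=\sum_{c:\ x\in V_c}(-1)^{\dim c}.
\end{equation}

\begin{lem}\label{building}
One has $e(\BB_x)=\St(x)$.
\end{lem}

\begin{proof}
Assume that the orbit of $x$ is not closed. By Kempf's theorem \cite{K} there
is a rational cocharacter $\la$ such that $\lim_{t\to0}\la(t)x$ exists and
lies outside the orbit. We claim that $\BB_x$ contains no point opposite to
$\la$. Otherwise, in an apartment containing both points, we find that a
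conjugate $u\la u^{-1}$ with $u\in R_\la$ fixes $x$. The limit is then
$u^{-1}x$, a contradiction.
The set $\BB_x$ meets every apartment in a convex cone. So the unit sphere of
$\BB_x$ contracts along geodesics to the direction of $\la$
(cf. \cite[\S2]{Se}), and $e(\BB_x)=1-1=0$.

Assume that the orbit is closed. We show that the natural piecewise linear
map $\BB(H_x)\to\BB_x$ is bijective. It is injective because it is injective
on each apartment. Let $c$ be a cone of $\BB_x$, let $\la\in c$ be a
cocharacter, and let $x'=\lim\la(t)x$. Theorem 3.3 of \cite{BMRT}, applied
over $\ov k$, says that such a limit, if it lies in the orbit of $x$, has the
form $ux$ with $u\in R_\la$. The stabilizer of $x'$ in $R_\la$ is connected,
since $\la$ contracts it. By Lang's theorem we can take $u$ rational.
Then $u^{-1}\la u$ fixes $x$. The weights which vanish on $\la$ vanish on $c$,
so the whole cone $c$ comes from $\BB(H_x)$.

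The building $\BB(H_x)$ has one facet for each rational parabolic subgroup.
Hence $(-1)^{r(H_x)}e(\BB(H_x))$ is the alternating sum which gives the degree
$|H_x(k)|_p$ of the Steinberg representation (see \cite{CLT}).
\end{proof}

In the rest of this section $p>3$. We call $x\in V_n$ a {\it polygon} if in
some bases $(a_i)$ of $A$ and $(b_i)$ of $B$ over $\ov k$ it has the form
$$b_1b_2b_3,\qquad a_1\otimes b_1b_3+a_2\otimes b_2b_4,\qquad
\sum_{i\in\Z/5}a_i\otimes b_i^\vee\wedge b_{i+2}^\vee.$$
A polygon determines the set of points $[b_i]\in\PP(B)$. If $x$ is rational,
let $\sgn(x)$ be the sign of the action of $F$ on this set.

\begin{lem}\label{closed}
The closed $G_n$-orbits in $V_n$ are $\{0\}$, the orbits with $\Delta\ne0$,
and the orbits of polygons. One has $\St(x)=1$ if $\Delta(x)\neq0$, and
$\St(x)=(-1)^{n-1}\sgn(x)$ if $x$ is a polygon.
\end{lem}

\begin{proof}
Let $\Delta(x)\ne0$. The stabilizer of $x$ preserves the hyperplane class of
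the curve, so it acts on the curve through a finite group. An element acting
trivially on the curve acts on $A$ and $B$ by scalars (for $n=5$ use the
linear independence of the Pfaffians). So the stabilizer is finite. All orbits
with $\Delta\ne0$ thus have the same dimension, and they are closed.

If $x$ is a polygon then $H_x$ projects isomorphically onto the diagonal
torus of $\SL(B)$. Its $k$-rank is one less than the number of cycles of $F$
on the $[b_i]$, which gives the sign. The centralizer of $H_x$ is the diagonal
torus of $G_n$. Suppose the orbit is not closed. By \cite{K} there is a
cocharacter $\la$ with $H_x\subset P_\la$ which moves $x$ to a limit outside
the orbit. Conjugating by $R_\la$ we can make $\la$ commute with $H_x$, so
that $\la$ is diagonal. The weights of the terms of $x$ add up to zero, so
the limit exists only if $\la$ fixes $x$. This is a contradiction.

It follows that a polygon has $\Delta=0$ and $(c_4,c_6)\ne(0,0)$. Its scalar
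multiples give all such values of $(c_4,c_6)$. It remains to recall that each
fiber of $(c_4,c_6)$ contains only one closed orbit.
\end{proof}

\begin{lem}\label{iso}
Let $\dim A=m$, let $M'\subset M$ be a subspace of dimension $m$, and let
$w:A\to M^\vee$ be injective with image $W$. The sum of $\psi(\lan x,w\ran)$
over the rational $x\in A\otimes M'$ of rank $m$ equals
$$\sum_{j=0}^m(-1)^{m-j}q^{\binom{m-j}2+mj}\,
|\{U\subset W:\ \dim U=j,\ U\perp M'\}|.$$
\end{lem}

\begin{proof}
Apply M\"obius inversion in the lattice of subspaces $A'\subset A$.
The sum over $A'\otimes M'$ is $q^{m\dim A'}$ if $w(A')\perp M'$, and is zero
otherwise.
\end{proof}

For a smooth curve $C$ of genus one with Jacobian $E$ we put
$N=|C(k)|=q+1-a$ and $N'=q+1+a$. Thus $|C(k_2)|=NN'$.

\begin{lem}\label{curve}
Let $C\subset\PP^{m-1}$ be embedded by a complete linear system $\LL$ of
degree $m\ge3$.

(a) If $\sum d_if_i=m$ and the $d_i$ have no common factor, then the equation
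$\sum d_i\Tr P_i\sim\LL$ has $N^{-1}\prod|C(k_{f_i})|$ solutions with
$P_i\in C(k_{f_i})$.

(b) The number of rational linear subspaces of codimension $2$ disjoint from
$C$ is
$$\nu_m=\sum_{j=0}^{m-2}q^{2(m-2-j)}h_j.$$
\end{lem}

\begin{proof}
(a) The trace $E(k_f)\to E(k)$ is surjective by Lang's theorem.

(b) We sum over effective divisors $Z$, with the M\"obius function $\mu(Z)$,
the number of subspaces containing $Z$. This number is the coefficient of
$t^{m-2-\deg Z}$ in $((1-t)(1-qt)(1-q^2t))^{-1}$. It remains to note that
$\sum\mu(Z)t^{\deg Z}$ equals $(1-t)(1-qt)\sum h_jt^j$.
\end{proof}

For a pencil of binary quadratic forms, not all zero, let $\eta+1$ be the
number of rational members which are degenerate (possibly zero). A pencil
without base points consists of the orbits of an involution of $\PP^1$.
For it $\eta=\pm1$, according as the fixed points are rational or not.
There are $q(q+\eta)/2$ involutions with given $\eta$, and they are conjugate
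under $\PGL_2(k)$.

Now let $\dim B=5$, let $\ov G=\PGL(B)$, and let $\Ga\subset\PP(\Lambda^2B)$
be the Grassmannian. We have
$$|\ov G(k)|=q^{10}(q^2-1)(q^3-1)(q^4-1)(q^5-1),\qquad|\Ga(k)|=(q^2+1)[5].$$
We often omit the sign $\wedge$. For a rational subspace
$U\subset\Lambda^2B$ put $Z(U)=\PP(U)\cap\Ga$. If this scheme is finite, the
{\it type} of $U$ is the list of the degrees of its closed points, with the
multiplicities as exponents. Let $s(U)$ be the order of the stabilizer of $U$
in $\ov G(k)$.

\begin{lem}\label{lines}
The subspaces of dimension $1$ or $2$ of a given type form one
$\ov G(k)$-orbit, and $s(U)$ is as follows.
$$\begin{array}{c|c|l}
\dim U&\text{type}&s(U)\\ \hline
1&\emptyset&q^8(q-1)(q^2-1)(q^4-1)\\
1&(1)&q^{10}(q-1)(q^2-1)^2(q^3-1)\\
2&\emptyset&q^5(q-1)(q^2-1)\\
2&(1)&q^6(q-1)^2(q^2-1)\\
2&(11)&2q^6(q-1)^2(q^2-1)^2\\
2&(2)&2q^6(q^2-1)(q^4-1)\\
2&(1^2)&q^9(q-1)^2(q^2-1)
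\end{array}$$
\end{lem}

\begin{proof}
In each case we check transitivity and count the orbit. For $\dim U=1$ the
orbits are given by the rank, and there are $q^2(q^3-1)[5]$ points of rank $4$.

Let $(\om_1,\om_2)$ be a basis of a subspace of type $\emptyset$. Write
$B=B_4\oplus ke$ with $\om_1\in\Lambda^2B_4$, and $\om_2=ev+M$ with $v\in B_4$
and $M\in\Lambda^2B_4$. The condition on the type says that $v\neq0$ and that
the image of $M$ in $\Lambda^2(B_4/v)$ is not a multiple of the image of
$\om_1$. The symplectic group of $\om_1$ is transitive on such pairs of a
vector and an image. The substitutions $e\mapsto e+b$ change $M$ by
arbitrary elements of $v\wedge B_4$. So $\GL(B)$ is transitive on such bases,
and for given $\om_1$ there are $(q^4-1)q^3(q^3-q)$ of them.

Consider the lines through a rational point $\Lambda^2L$ of $\Ga$.
The tangent lines not contained in $\Ga$ correspond to the $q(q^2-1)[3]$
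points of rank $2$ in $\PP(L\otimes B/L)$. A line which is not tangent is
spanned by $\Lambda^2L$ and $g_1g_2+M$. Here $f,g_1,g_2$ is a basis of a
complement of $L$, and $M\in L\wedge B$. The substitutions $g_i\mapsto g_i+b$,
$b\in L$, reduce $M$ to $bf$. The type is $(11)$ if $b=0$ and is $(1)$
otherwise. This gives $q^4[3]$ and $q^4(q^2-1)[3]$ lines respectively.

Finally, a subspace of type $(2)$ is the same as a hyperplane $B_4$ with a
structure of a $k_2$-vector space, up to conjugation. Hence
$s(U)=2q^4|\GL_2(k_2)|$.
\end{proof}

Let $\dim U=3$, and let $U$ have type $(1)$ with $Z(U)=\{\Lambda^2L\}$. The
quadratic forms $\om\mapsto\om\wedge\om\wedge b$, $b\in L$, descend to a
pencil on $U/\Lambda^2L$. We say that $U$ has type $(1)_\eta$ if this pencil
has the invariant $\eta$.

\begin{lem}\label{planes}
For a subspace of dimension $3$ and type $(1)$ the pencil has no base points.
The subspaces of dimension $3$ of each of the following types form one
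$\ov G(k)$-orbit, with the indicated $s(U)$.
$$\begin{array}{c|l||c|l}
\emptyset&q^3-q&(1)_\eta&2q^2(q-1)(q-\eta)\\
(11)&2q^3(q-1)^2&(111)&6q^3(q-1)^3\\
(2)&2q^3(q^2-1)&(21)&2q^3(q-1)(q^2-1)\\
(1^2)&q^4(q-1)^2&(1^21)&q^4(q-1)^3
\end{array}$$
\end{lem}

\begin{proof}
{\it Type $\emptyset$.} We work over $\ov k$. By the preceding proof any two
independent vectors of $U$ can be written in a suitable basis of $B$ as
$$\om_1=e_1f_0+e_2f_1,\qquad\om_2=e_1f_1+e_2f_2.$$
The products $\om_1^2$, $\om_1\om_2$, $\om_2^2$ are independent in
$\Lambda^4B$. So the kernel of $S^2U\to\Lambda^4B$ contains no non-zero
degenerate tensor. Hence it is spanned by one non-degenerate tensor $\theta$,
and the map is onto.

Take a basis of $U$ with $\theta=\om_3^2+2\om_1\om_2$. Then
$\om_3\wedge\om_3=2e_1e_2f_0f_2$, so
$\om_3\in\Lambda^2\lan e_1,e_2,f_0,f_2\ran$. The coefficient $\alpha$ of
$f_0f_2$ in $\om_3$ is not zero, since otherwise all of $U\wedge U$ would be
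divisible by $e_1e_2$. Adding elements of $\lan e_1,e_2\ran$ to $f_0$ and
$f_2$ we get $\om_3=\alpha f_0f_2+\alpha^{-1}e_1e_2$. A similar change of
$f_1$ restores the form of $\om_1$ and $\om_2$. Rescaling the $e_i$ and $f_i$
by inverse factors we get $\alpha=1$.

Thus all such bases of all such $U$ are equivalent. The stabilizer therefore
maps onto the group $\PGL_2$ of the conic $\theta$. This map is injective,
because $S^2U\to\Lambda^4B$ is onto. Lang's theorem gives the assertion.

{\it Type $(1)$.} Let $U\supset\Lambda^2L$, and assume that $\Lambda^2L$ is an
isolated reduced point of $Z(U)$. This means that $U/\Lambda^2L$ embeds in
$\Lambda^2(B/L)$. There are $[3]$ choices for its image, which we write as
$f\wedge B_2$ with $B=L\oplus kf\oplus B_2$. Then $U$ is spanned by
$\Lambda^2L$ and the vectors $fg+M(g)$, $g\in B_2$, where
$M:B_2\to L\otimes B/L$ is linear.

The pencil consists of the two components of $Q(g)=f\wedge g\wedge M(g)$.
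We have $Q(g)=0$ if and only if $M(g)=bg+fb'$ with $b,b'\in L$, that is, if
and only if $fg+M(g)$ is decomposable modulo $\Lambda^2L$. So $U$ has type
$(1)$ exactly when the pencil has no base points. The linear map $M\mapsto Q$
is onto. Its fibers have $q^6$ elements and are the orbits of the unipotent
radical of the stabilizer of $L$. The group $\GL(L)\times\GL(B_2)$ is
transitive on the $Q$ without base points with given $\eta$. Hence the type
$(1)_\eta$ is one orbit, of size $|\Ga(k)|\,[3]\,q^6\,|\GL_2(k)|\,q(q+\eta)/2$.

{\it The remaining types.} Fix $U_2$ of dimension $2$ and type $(11)$, $(2)$
or $(1^2)$. Then $U_2\subset\Lambda^2B_4$, where $B=B_4\oplus ke$. The ratio
of two elements of $U_2$ makes $B_4$ a free module of rank $2$ over the
algebra $R$ of functions on $Z(U_2)$, and $\SL_2(R)$ fixes $U_2$.
Let $U$ be spanned by $U_2$ and $\om=ev+M$, with $v\in B_4$ and
$M\in\Lambda^2B_4$. In terms of $z\om+\xi$, $\xi\in U_2$, the equations of
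$Z(U)$ are
$$z\,v\wedge(zM+\xi)=0,\qquad(zM+\xi)^2=0.$$

Call $v$ {\it good} if it lies in none of the planes $L$ corresponding to the
geometric points of $Z(U_2)$. Equivalently, $v\wedge{}$ is injective on $U_2$.
If $v\in L$, then near $\Lambda^2L$ the first equations are $z$ times
functions vanishing at this point, while the last one is not divisible by $z$.
So $z$ is not in the local ideal, and $Z(U)$ is larger than $Z(U_2)$ there.

Let $v$ be good. If $M\notin U_2+v\wedge B_4$ then $Z(U)=Z(U_2)$. Otherwise
we can make $M=0$, and $Z(U)$ is the disjoint union of $Z(U_2)$ and a reduced
point. The good vectors are the unimodular ones, so they form one orbit of
$\SL_2(R)$. Their number $n_0$ is $(q^2-1)^2$, $q^4-1$ or $q^2(q^2-1)$.
The space $U_2+v\wedge B_4$ is a hyperplane in $\Lambda^2B_4$. Shifting and
rescaling $e$, we see that each of the two cases gives one orbit of the
stabilizer of $U_2$. The sizes are $q^3n_0$ and $q^3n_0/(q-1)$.
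Now apply lemma \ref{lines}, noting that a subspace of type $(111)$ contains
three subspaces $U_2$ of type $(11)$.
\end{proof}

\section{Computation}

\begin{proof}[Proof of theorem \ref{steinberg}]
By (\ref{euler}) and lemma \ref{building} the function $\St$ is a linear
combination of the characteristic functions of the subspaces $V_c$.
Its Fourier transform is supported on the union of the annihilators
$V_c^\perp$. A cocharacter in $c$ has positive weights on $V_c^\perp$, so
this subspace consists of nilpotent vectors.
\end{proof}

From now on $p>3$, $\Delta(w)\ne0$ and $C=C_w$, with hyperplane class $\LL$.
Theorem \ref{steinberg} and lemma \ref{closed} give
\begin{equation}\label{poly}
S_n(w)=-\St(0)+(-1)^n\sum_{\text{polygons }x}\sgn(x)\psi(\lan x,w\ran),
\end{equation}
where $\St(0)=q^3,q^7,q^{20}$ for $n=3,4,5$.

\begin{proof}[Proof of theorem \ref{main} for $n=3$]
For a variety $X$ with an action of the symmetric group $\mathfrak S_3$ put
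$$[X]=\frac16\sum_{\si}\sgn(\si)|X^{\si F}|.$$
This is the alternating trace of Frobenius on the sign component of the
$l$-adic cohomology $H^*_c(X)$. If $X$ consists of triples of points, then
$[X]$ counts with signs the $F$-stable unordered triples of distinct points.

Regard $w$ as a symmetric trilinear form. Let $Y$ be its zero set in
$P=\PP(B)^3$, and let $X=P\setminus Y$. For a line $\ell\subset\PP(B)$ put
$Y_\ell=Y\cap\ell^3$. The sign component of $H^*(P)$ is spanned by
$\delta=\prod_{i<j}(\xi_i-\xi_j)$, where the $\xi_i$ are the hyperplane
classes. So $[P]=q^3$, while $[\ell^3]=0$. Summing in (\ref{poly}) over the
scalar multiples of $x$ and removing the collinear triples we obtain
\begin{equation}\label{three}
S_3(w)=-q[Y]+q\sum_\ell[Y_\ell].
\end{equation}

Suppose that $\ell$ is tangent to $C$. In a suitable coordinate
$\ell^3\setminus Y_\ell$ is either $\A^3$, or the union of
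$\{s_1+s_2+s_3\ne0\}\subset\A^3$ and three copies of $\A^2$ permuted by
$\mathfrak S_3$. So $[Y_\ell]=0$.

Otherwise choose a coordinate over $\ov k$ in which $w|_\ell=s^3-1$. Then
$Y_\ell$ is the toric surface $s_1s_2s_3=1$. Its six boundary lines
$\{s_i=0,\ s_j=\infty\}$ are permuted simply transitively by $\mathfrak S_3$,
and their alternating sum spans the sign component of $H^*(Y_\ell)$. Hence
$[Y_\ell]=\pm q$, according as $F$ fixes or exchanges the zeros $0,\infty$ of
the Hessian of $w|_\ell$. The discriminant of the Hessian is $-3$ times that of
the cubic, up to squares. So this sign is $\chi(-3)$ times the sign of $F$ on
$\ell\cap C$. By lemma \ref{curve}(a), applied to the triples with
$P_1+P_2+P_3\sim\LL$,
$$\sum_\ell[Y_\ell]=\frac{\chi(-3)q}6\Bigl(N^2-3NN'+2\frac{|C(k_3)|}N\Bigr)
=\chi(-3)\,qh_2.$$

It remains to find $[Y]$. Let $K\subset\PP(B)^2$ be given by
$w(b_1,b_2,\cdot)=0$. Then $X$ is an $\A^2$-bundle over $\PP(B)^2\setminus K$.
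We mark by a minus sign the part of the cohomology on which the transposition
$(12)$ acts by $-1$. The composition of $H^i_c(X)\to H^i(P)$ with the
push-forward to $\PP(B)^2$ is, up to an isomorphism, the map
$H^{i-4}_c(\PP(B)^2\setminus K)\to H^{i-4}(\PP(B)^2)$. Therefore
$H^i_c(X)^-\to H^i(P)$ is injective whenever $H^{i-5}(K)^-=0$.
The transposition has no fixed points on $K$, since $C$ is smooth.
The Hesse normal form shows that the Hessian curve of $C$ is smooth if
$c_4(w)\ne0$, and that $w$ is a Fermat cubic over $\ov k$ if $c_4(w)=0$.

In the first case $K$ is isomorphic to the Hessian curve and $(12)$ is a
translation. So $H^*(K)^-=0$. Hence the sign component of $H^*_c(X)$ embeds in
the line spanned by $\delta$, and $H^6_c(X)^-\simeq H^2(\PP(B)^2)^-\ne0$.
The image of $H^6_c(X)$ is killed by the class $\xi_1+\xi_2+\xi_3$ of $Y$.
The kernel of this class on $H^6(P)$ has dimension $7-6=1$ and is spanned by
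$\delta$. So $\delta$ is in the image, $[X]=q^3$ and $[Y]=0$.

In the second case $K$ is a hexagon of lines, on which $(12)$ acts by a
half-turn. Then $H^0(K)^-=H^1(K)^-=0$, and $H^2(\PP(B)^2)$ embeds in $H^2(K)$.
So $H^6_c(X)^-=0$, and the sign component of $H^*_c(X)$ is concentrated in
degree $7$. To see that it vanishes it is enough to check that $[X]=0$ for the
form $z_1^3+z_2^3+z_3^3$ over every finite field.

Let $R$ be the \'etale cubic algebra corresponding to $\si$. Then $X^{\si F}$
is the quotient by $R^*$ of the set of $z\in R^3$ with $\sum\Nm z_i\ne0$.
For $c\in k^*$ the sum $m_\si=\sum_{z\in R}\psi(c\Nm z)$ equals
$q^3-q|R^*|/(q-1)$. It follows that
$$|X^{\si F}|=\frac{(q-1)(q^9-m_\si^3)}{q|R^*|}=q^6+q^3m_\si+m_\si^2.$$
For $\si$ of order $1,2,3$ we have $m_\si=2q^2-q$, $q$, $-q^2-q$. The averages
of $\sgn(\si)m_\si$ and $\sgn(\si)m_\si^2$ are $-q$ and $q^4$. So $[X]=0$.
Thus $[Y]=q^3$ whenever $c_4(w)=0$, and (\ref{three}) gives the formula.
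\end{proof}

\begin{proof}[Proof of theorem \ref{main} for $n=4$]
If a quantity $y$ is defined over both $k$ and $k_2$, with values $y$ and
$y^{(2)}$, we put $\sq y=(y^2+y^{(2)})/2$. Then
$\sq(y+z)=\sq y+yz+\sq z$ and $\sq(qy)=q^2\sq y$.

Let $f$ be a function of this kind on the lines of $\PP(B)$. Let $\Phi(f)$ be
the sum over the $F$-stable unordered pairs $\{\ell,\ell'\}$ of skew lines of
$f(\ell)f(\ell')$, or of $f^{(2)}(\ell)$ if the lines are conjugate. Two equal
rational lines have $q+1$ common rational points. Hence
\begin{equation}\label{skew}
\Phi(f)=\sq\sum_\ell f(\ell)-\sum_P\sq f_P+q\sum_\ell\sq f(\ell),
\qquad f_P=\sum_{\ell\ni P}f(\ell).
\end{equation}

The image of a polygon in $S^2B$ is spanned by $b_1b_3$ and $b_2b_4$, that is,
by two pairs of points on two skew lines. Given a line $\ell$ and a subspace
$U$ of the pencil $W=w(A)$, consider the sum of $\chi(\operatorname{disc}\theta)$
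over the points $\theta\in\PP(S^2\ell)$ annihilated by $U$. For $U=0$ it is $q$.
For $U=kQ$ it is $q\tau^Q(\ell)$, where $\tau^Q(\ell)$ is $1$ if $Q|_\ell$ is
degenerate and $0$ otherwise. For $U=W$ it is
$$\eta(\ell)=\sum_{Q\in\PP(W)}\tau^Q(\ell)-1.$$
Indeed, if $W|_\ell$ has dimension $2$ then $\theta$ is unique, and the
degenerate members correspond to its factors. If $W|_\ell$ has dimension $1$,
both sides are $q$ for a tangent line of $C$ and $0$ for a chord.
Now (\ref{poly}) and lemma \ref{iso} give
\begin{equation}\label{four}
S_4(w)=-q^7+q^3\Phi(1)-q^4\sum_{Q\in\PP(W)}\Phi(\tau^Q)+q^4\Phi(\eta).
\end{equation}

Averaging the indices of $\GL_2(k)^2$ and $\GL_2(k_2)$ in $\GL_4(k)$ we get
$\Phi(1)=q^8+q^6+q^4$. If $Q$ is smooth then $\tau^Q_P=q+1$ for all $P$. So
$\sum\tau^Q(\ell)=[4]$, and (\ref{skew}) gives $\Phi(\tau^Q)=q^6+q^4$.

Over $\ov k$ the pencil contains four cones $Q_i$, with vertices $v_i$. Let $r$
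be the number of rational ones. Let $-d_i$ be the determinant of $Q_i$ on
$B/v_i$, and put $\chi_i(P)=\chi(d_iQ_i(P))$. Then
$$\tau^{Q_i}_P=q+1+q\chi_i(P)+q^2\delta_{P,v_i},\qquad\sum_P\chi_i(P)=q^2,
\qquad\sum_\ell\tau^{Q_i}(\ell)=[4]+q^2.$$
Compared with the smooth case, the right-hand side of (\ref{skew}) changes by
$$(q^2[4]+q^4)-\bigl((q+1)(q^3+q^2)+q^5+q^4\bigr)+q^3=0.$$
So (\ref{four}) becomes
\begin{equation}\label{four2}
S_4(w)=-q^{10}-q^8+q^4\Phi(\eta).
\end{equation}

Let $g=\sum\chi_i$, summed over the rational cones. The above formulas give
\begin{equation}\label{etasum}
\sum_\ell\eta(\ell)=q^3+q+q^2r,\qquad
\eta_P=q(1+g(P))+q^2\sum_i\delta_{P,v_i}.
\end{equation}
We have $\eta(\ell)=\pm1$ if $\ell$ is disjoint from $C$, $\eta(\ell)=q$ if
$\ell$ is tangent to $C$, and $\eta(\ell)=0$ otherwise. By lemma \ref{curve}(b)
$$\sum_\ell\sq\eta(\ell)=\nu_4+q^2N=q^4+q^3+q^2+h_2.$$

Next, $\sq g=\sum\chi_i^2+\sum\chi_{ij}$. The second sum is over the
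$F$-stable pairs $\{i,j\}$, and $\chi_{ij}=\chi(d_id_jQ_iQ_j)$. Clearly
$\sum_P\chi_i(P)^2=q^3$. We claim that
\begin{equation}\label{cross}
\sum_{\{i,j\}}\sum_P\chi_{ij}(P)=-q\sum_ig(v_i).
\end{equation}
A point $P\notin C$ lies on a unique quadric $Q$ of the pencil, and
$\chi_{ij}(P)=\chi(\phi(Q))$ for a quadratic form $\phi$ on $W$ with zeros
$Q_i$, $Q_j$. Write $\det Q=\phi(Q)\phi'(Q)$. The quadric $Q$ has
$[3]+q\chi(\det Q)$ points, and both $\chi(\phi)$ and $\chi(\phi')$ have sum
zero over $\PP(W)$. So $\sum_P\chi_{ij}(P)$ is zero if $Q_i$ and $Q_j$ are
conjugate. If they are rational, it is $-q\chi(\phi'(Q_i))-q\chi(\phi'(Q_j))$.

In the latter case we can write $Q_i=\alpha x_j^2+Q_i'$ and
$Q_j=\beta x_i^2+Q_j'$, with $Q_i'$, $Q_j'$ in the two other variables.
For $Q=sQ_i+tQ_j$ we have $\phi=-d_id_jst$ and
$\det Q=\alpha\beta st\det(sQ_i'+tQ_j')$, while $d_i=-\alpha\det Q_i'$.
Hence $\chi(\phi'(Q_i))=\chi(d_j\beta)=\chi_j(v_i)$. This proves (\ref{cross}).

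By (\ref{cross}) the terms with $g(v_i)$ cancel in $\sum_P\sq\eta_P$, and
$$\sum_P\sq\eta_P=q^2[4]+(q^5+2q^4+q^3)r.$$
Substituting in (\ref{skew}) we obtain
$\Phi(\eta)=q^6+q^4+q^4(\sq r-2r)+qh_2$.
Checking the five cycle types one finds that $\sq r-2r+1$ is the number of
$F$-stable partitions of the four cones into two pairs. The cones correspond
to the divisor classes $\mathcal M$ with $2\mathcal M=\LL$, so these
partitions correspond to the points of order $2$ on $E$. Thus
$\sq r-2r=|E(k)[2]|-2$, and (\ref{four2}) gives the formula.
\end{proof}

Now let $n=5$. Put $W=w(A)\subset\Lambda^2B$, so that $C=Z(W)$. The
annihilator of the image of a polygon is a subspace
$$Y=\lan v_1,\ldots,v_5\ran\subset\Lambda^2B,\qquad v_i=b_i\wedge b_{i+1}.$$
We call such subspaces {\it pentagons}. In the coordinates dual to the $v_i$
the scheme $Z(Y)$ is given by $x_ix_{i+2}=0$. It is the union of the five
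sides $v_iv_{i+1}$. The stabilizer of $Y$ in $\ov G$ is $T\rtimes D$, where $T$
is the diagonal torus and $D$ is the dihedral group of order $10$. Since
$1+\zeta$ is a unit for a primitive fifth root of unity $\zeta$, the torus $T$
maps isomorphically onto the diagonal torus of $\PGL(Y)$.

Let $\pi(U)$ be the number of rational pentagons containing $U$, and let
$\Pi_j$ be the sum of $\pi(U)$ over the $U\subset W$ of dimension $j$.
Clearly $\Pi_5=0$. All elements of $D$ are even, so (\ref{poly}) and
lemma \ref{iso} give
\begin{equation}\label{five}
S_5(w)=-q^{20}+q^{10}\Pi_0-q^{11}\Pi_1+q^{13}\Pi_2-q^{16}\Pi_3+q^{20}\Pi_4.
\end{equation}

By Lang's theorem the orbits of rational pentagons are represented by the
twisted forms $Y_\si$, $\si\in D$. Let $n_\si(U)$ be the number of subspaces of
$Y_\si$ in the $\ov G(k)$-orbit of $U$. Counting the incident pairs in two
ways we get
\begin{equation}\label{mass}
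\pi(U)=s(U)\,m(U),\qquad m(U)=\frac1{10}\sum_{\si\in D}\frac{n_\si(U)}{|T_\si(k)|}.
\end{equation}
Here $|T_\si(k)|$ is $(q-1)^4$, $(q^2-1)^2$ or $[5]$ for $\si$ of order $1$,
$2$ or $5$.

\begin{lem}\label{Pi012}
One has
\begin{align*}
\Pi_0&=q^{10}(q^{10}+q^8+q^7+2q^6+2q^5+2q^4+q^3+q^2+1),\\
\Pi_1&=q^{10}(q^9+q^8+2q^7+3q^6+5q^5+5q^4+3q^3+2q^2+q+1)-2q^{14}a,\\
\Pi_2&=q^{16}+q^{15}+3q^{14}+4q^{13}+6q^{12}+3q^{11}-q^9+q^8\\
&\qquad-2(q^{12}+q^{11})a-(q^6-q^5)h_2.
\end{align*}
\end{lem}

\begin{proof}
The first formula is (\ref{mass}) for $U=0$. For $\si$ of order $1,2,5$ the
curve $Z(Y_\si)$ has $5q$, $q+2$, $0$ rational points. By lemma \ref{lines} it
follows that $\pi=q^{10}(q^5+q^3+q^2+1)$ at a point outside $\Ga$, and that
$\pi$ is larger by $2q^{14}$ at a point of $\Ga$. This gives $\Pi_1$.

Since $\Ga$ is an intersection of quadrics, a line of $\PP(Y)$ other than a
side meets $Z(Y)$ in length at most $2$. The lines of type $(11)$ and $(2)$
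join two points not on one side. The lines of type $(1^2)$ pass through a
vertex and lie in the plane of its two sides. The number of lines of type
$(1)$ follows by counting the $[4]$ lines through each rational point.
The number of lines of type $\emptyset$ follows from the total number
$\gamma=(q^2+1)[5]$. If $\si$ has order $5$ then all rational lines have type
$\emptyset$. For the other $\si$ the numbers $n_\si$ are as follows.
$$\begin{array}{c|l|l}
\text{type}&\si=1&\si\text{ of order }2\\ \hline
\text{a side}&5&1\\
(1^2)&5(q-1)&q+1\\
(11)&10q^2-5q&q+1\\
(2)&0&2q^2-1\\
(1)&5q^4+5q^3-15q^2+5q&q^4+3q^3+3q^2-q-2\\
\emptyset&\gamma-5q^4-5q^3+5q^2-5q&\gamma-q^4-3q^3-5q^2-q
\end{array}$$
The next table gives the resulting values of $\pi$, and the number of lines of
each type in $\PP(W)$, which is found in the same way.
$$\begin{array}{c|l|l}
\text{type}&\pi&\text{number in }\PP(W)\\ \hline
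(1^2)&q^{10}&N\\
(11)&q^6(2q^4+4q^3-q^2-2q+1)&N(q-a)/2\\
(2)&q^6(2q^4+q^2-1)&N(q+a)/2\\
(1)&q^6(q^4+2q^3-2q+1)&N(q^3+q^2+a)\\
\emptyset&q^5(q^5+q^3-q^2-q+1)&\gamma-N([4]+a)
\end{array}$$
Adding up and using $a^2=h_2+q$ we get $\Pi_2$.
\end{proof}

\begin{lem}\label{Pi3}
One has $\Pi_3=q^{11}+q^{10}+3q^9+3q^8-q^6-2q^8a-q^3h_2$.
\end{lem}

\begin{proof}
A subspace $U\subset Y$ of dimension $3$ is the kernel of a surjection
$v_i\mapsto y_i$ onto a space of dimension $2$. The scheme $Z(U)$ is finite if
and only if no two consecutive $y_i$ vanish. Delete the vanishing $y_i$ from
the pentagon and close it up with new edges. We obtain a cycle of length $5$,
$4$ or $3$, coloured by points $[y_i]\in\PP^1$ which are not all equal.
The scheme $Z(U)$ consists of the deleted vertices and of one more point for
each edge whose ends have the same colour. An old edge gives a simple point on
the corresponding side, while a new edge makes the deleted vertex a double
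point.

Since $T$ is the full diagonal torus of $\PGL(Y)$, we can compute $m(U)$ from
the colourings. For each of the three lengths we average over the subgroup of
$D$ preserving the set of deleted vertices. What is averaged is the number of
$\si F$-invariant colourings of the given type, divided by $(q^3-q)t_\si$.
Here $t_\si$ is the order of the torus which rescales the deleted vertices.
It is $1$, $q-1$ or $(q-1)^2$, except that it is $q^2-1$ when $\si$ exchanges
two deleted vertices.

{\it Type $\emptyset$.} These are the proper colourings of the pentagon. There
are $q^5-q$ of them for a rotation $\si$ (including $\si=1$), and $q(q^2-1)^2$
for a reflection. So $\pi=q^5-q^3$.

{\it Type $(1)$.} The point of $Z(U)$ is either an inner point of a side or a
vertex. Contracting this side or deleting this vertex we get a properly
coloured square $y_1,\ldots,y_4$. The symmetry is a reflection through two
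vertices in the first case, and through two edges in the second.
In both cases the forms $\om\wedge\om\wedge b$, $b\in L$, induce the pencil
$\lan x_1x_3,x_2x_4\ran$ on $Y/\Lambda^2L$. The form
$\alpha x_1x_3+\beta x_2x_4$ is degenerate on $U/\Lambda^2L$ exactly when the
binary form $\beta y_1y_3+\alpha y_2y_4$ is degenerate. So $\eta$ is the
invariant of the involution $\iota$ of $\PP^1$ with $\iota y_1=y_3$ and
$\iota y_2=y_4$.

For fixed $\iota$ we have to count the pairs $y_1$, $y_2$ with
$y_2\ne y_1,\iota y_1$. There are $q^2+\eta$ rational pairs. There are
$q^2+2q-\eta$ pairs with $Fy_1=y_1$ and $Fy_2=\iota y_2$, and $q^2-2q+\eta$
pairs with $Fy_1=y_2$ and $Fy_2=y_1$. Hence
$$m=\frac{q(q+\eta)}{2(q^3-q)}\Bigl(q^2+q+\frac{q^2-q+\eta}{q-1}\Bigr),\qquad
\pi=q^5+q^4-2q^3+q^2\eta.$$

{\it Lengths $2$ and $3$.} Here there are three or two colours respectively.
We write a colouring as a word, with $0$ for a deleted vertex. Let $\Sigma$ be
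the group of those $\si\in D$ which preserve the word up to renaming the
colours. Each $\si\in\Sigma$ contributes $1/(|\Sigma|t_\si t'_\si)$ to the type
determined by its action on $Z(U)$. Here $t'_\si=1$ for three colours. For two
colours $t'_\si$ is $q-1$ or $q+1$, according as $\si$ fixes or exchanges them.
With $u=1/(q-1)$ and $u'=1/(q+1)$ the result is
$$\begin{array}{c|l|l|l}
\text{type}&\text{words}&m&\pi\\ \hline
(11)&xxxyz,\ xxyyz,\ 0xyyz,&1+2u+\frac12u^2&2q^5-q^3\\
&\quad0xxyz,\ 0x0yz&&\\
(2)&xxxyz,\ xxyyz,\ 0x0yz&1+\frac12uu'&2q^5-q^3\\
(1^2)&0xyzx&u&q^5-q^4\\
(111)&xxxxy,\ xxxyy,\ 0xxxy,&u+\frac32u^2+\frac12u^3&6q^5-3q^4\\
&\quad0xxyy,\ 0x0yy&&\\
(21)&xxxxy,\ xxxyy,&u+\frac12uu'+\frac12u^2u'&2q^5+q^4-2q^3\\
&\quad0xxyy,\ 0x0yy&&\\
(1^21)&0xyyx,\ 0xxyx,\ 0x0xy&2u^2+u^3&2q^5-q^4
\end{array}$$
The types $(3)$ and $(1^3)$ do not occur in a pentagon, so $\pi=0$ for them.

Now we count the planes of $\PP(W)$. Projecting from a divisor $Z\subset C$ of
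degree $d\le3$ we see that $\nu_{5-d}$ planes meet $C$ exactly in $Z$, where
$\nu_2=1$. The numbers of divisors of degree $2$ are as in lemma \ref{Pi012}.
There are $N(N-1)(N-2)/6$, $N^2(q+a)/2$ and $N(N-1)$ divisors of types $(111)$,
$(21)$ and $(1^21)$.

The planes of type $(1)$ through $P\in C(k)$ are the lines $\ell$ disjoint from
the quartic curve obtained by projecting $C$ from $P$. Their invariant $\eta$
is the function $\eta(\ell)$ of this quartic. By (\ref{etasum}) its sum over
these lines is $q^3+q+q^2r_P-qN$, where $r_P$ is the number of rational classes
$\mathcal M$ with $2\mathcal M=\LL-P$. Since $\sum_Pr_P=N$, the sum of $\eta$
over all planes of type $(1)$ is $N(q^3+qa)$. Altogether
\begin{align*}
\Pi_3={}&(q^5-q^3)\nu_5+(q^5+q^4-2q^3)N\nu_4+q^2N(q^3+qa)\\
&+(2q^6+q^5-2q^4)N\nu_3+N^2\bigl(2q^6-q^4+(q^4-q^3)a\bigr).
\end{align*}
Expanding by means of $ah_j=h_{j+1}+qh_{j-1}$ we get the assertion.
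\end{proof}

\begin{lem}\label{Pi4}
One has $\Pi_4=q^4+q^3+h_2+h_4$.
\end{lem}

\begin{proof}
We use Casnati's structure theorem for covers of degree $5$ \cite{C}, which is
stated as an equivalence of categories in \cite[\S3]{LVW}. Over $\ov k$ it says
the following. The functor $U\mapsto Z(U)$ is an equivalence from the groupoid
of subspaces of dimension $4$ with finite $Z(U)$, under the action of $\ov G$,
to the groupoid of Gorenstein schemes of length $5$. (The structure group
$\{(g,h):\det g^2=\det h\}$ of that theorem maps isomorphically onto the image
of $\GL_4\times\GL_5$ in $\GL(\ov k^4\otimes\Lambda^2\ov k^5)$.)

Let $U\subset W$ have dimension $4$, and put $Z=Z(U)$. If $Y\supset U$ is a
pentagon, then $\PP(U)$ meets each side in one point. We obtain a sequence
$(P_i)_{i\in\Z/5}$, defined up to $D$, with $\sum P_i=Z$ and $P_i\ne P_{i+2}$.
We claim that over $\ov k$ this is a bijection between the pentagons
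containing $U$ and the $D$-orbits of such sequences.

If $Z$ has a point of multiplicity at least $3$ then both sets are empty.
Otherwise let $Z$ have $d\le2$ double points. The pairs $U'\subset Y$ in which
$\PP(U')$ is a hyperplane through exactly $d$ vertices and no side form one
$\ov G$-orbit, and for them $Z(U')\simeq Z$. By the structure theorem the group
$\operatorname{Aut}Z$ acts transitively on the non-empty set of pentagons
containing $U$. It is also transitive on the $D$-orbits of sequences.
The stabilizer of $U$ in $T$ has dimension $d$, so it maps onto the identity
component $\mathbb G_m^d$ of $\operatorname{Aut}Z$. Every element of $D$
preserving the set of the $d$ vertices lifts to the stabilizer of $U$ in
$T\rtimes D$. Hence an automorphism of $Z$ which preserves the $D$-orbit of the
sequence also preserves $Y$. This proves the claim.

After renumbering the indices we conclude that $\Pi_4$ is the average over
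$\si\in D$ of the number of $\si F$-invariant sequences of points of $C$ with
$\sum P_i\sim\LL$ and $P_i\ne P_{i+1}$. Let $\varphi$ be the number of rational
points with $5P\sim\LL$. By inclusion-exclusion and lemma \ref{curve}(a) the
numbers for $\si$ of order $1$, $2$ and $5$ are
$$N^4-5N^3+10N^2-10N+4\varphi,$$
$$N^2N'^2-N^2N'-2NN'+2N,\qquad|C(k_5)|/N-\varphi.$$
They enter with the weights $1/10$, $5/10$ and $4/10$, so $\varphi$ cancels.
Finally, $|C(k_5)|/N=\sum_{i,j=0}^4\alpha^i\beta^j$, where $\alpha+\beta=a$ and
$\alpha\beta=q$. Expanding we get the assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} for $n=5$]
Substitute lemmas \ref{Pi012}, \ref{Pi3} and \ref{Pi4} in (\ref{five}).
The terms which do not involve $a$, $h_2$ or $h_4$ add up to zero.
The coefficient of $a$ is $2q^{25}-2(q^{25}+q^{24})+2q^{24}=0$.
The coefficient of $h_2$ is $-(q^{19}-q^{18})+q^{19}+q^{20}=q^{20}+q^{18}$,
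and the coefficient of $h_4$ is $q^{20}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange, {\it Closed orbits
and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math.
Soc. 365 (2013), 3643--3673.
\bibitem{BS} M.~Bhargava, A.~Shankar, {\it The average size of the $5$-Selmer
group of elliptic curves is $6$, and the average rank is less than $1$},
arXiv:1312.7859.
\bibitem{C} G.~Casnati, {\it Covers of algebraic varieties II. Covers of
degree $5$ and construction of surfaces}, J. Algebraic Geom. 5 (1996),
461--477.
\bibitem{CLT} C.~W.~Curtis, G.~I.~Lehrer, J.~Tits, {\it Spherical buildings
and the character of the Steinberg representation}, Invent. Math. 58 (1980),
201--210.
\bibitem{F} T.~Fisher, {\it The invariants of a genus one curve}, Proc. London
Math. Soc. 97 (2008), 753--782.
\bibitem{ITTX} Y.~Ishitsuka, T.~Taniguchi, F.~Thorne, S.~Y.~Xiao, {\it
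Exponential sums over singular binary quartic forms and applications},
arXiv:2404.00541.
\bibitem{K} G.~Kempf, {\it Instability in invariant theory}, Ann. of Math. 108
(1978), 299--316.
\bibitem{LVW} A.~Landesman, R.~Vakil, M.~M.~Wood, {\it Low degree Hurwitz
stacks in the Grothendieck ring}, arXiv:2203.01840.
\bibitem{R} R.~W.~Richardson, {\it Affine coset spaces of reductive algebraic
groups}, Bull. London Math. Soc. 9 (1977), 38--41.
\bibitem{Se} J.-P.~Serre, {\it Compl\`ete r\'eductibilit\'e}, S\'eminaire
Bourbaki, exp. 932, Ast\'erisque 299 (2005), 195--217.
\bibitem{Sp} T.~A.~Springer, {\it The Steinberg function of a finite Lie
algebra}, Invent. Math. 58 (1980), 211--215.
\bibitem{TT} T.~Taniguchi, F.~Thorne, {\it Orbital exponential sums for
prehomogeneous vector spaces}, Amer. J. Math. 142 (2020), 177--213.
\bibitem{TT2} T.~Taniguchi, F.~Thorne, {\it Levels of distribution for sieve
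problems in prehomogeneous vector spaces}, Math. Ann. 376 (2020), 1537--1559.
\end{thebibliography}
\end{document}
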